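\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cor}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sym}{\mathfrak S}
\newcommand{\uq}{U_q'(\mathfrak g)}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
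\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title[Heads and socles beyond real modules]
{Heads and socles of tensor products\\ beyond real modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum affine algebra, quiver Hecke algebra, $R$-matrix,
reductive monoid}

\begin{document}

\begin{abstract}
Let $M$ be a simple module over a symmetric quiver Hecke algebra in
characteristic zero. We prove that the heads and socles of the products of
$M$ with all simple modules are the images of the $R$-matrices if and only if
the $R$-matrix $\rr_{M,M}$ is invertible. Over an arbitrary quantum affine
algebra, we obtain this description when $\rr_{M,M}$ is invertible and the
associated exterior power $\ext^{m+1}M$ vanishes. The heads then have length
at most $m$. The case $m=1$ is the theorem of Kang, Kashiwara, Kim and Oh.
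\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ and $N$ be finite-dimensional simple modules over a quantum affine
algebra or a symmetric quiver Hecke algebra, and let
$\rr_{M,N}\colon M\otimes N\to N\otimes M$ be the renormalized $R$-matrix.
Leclerc \cite{Le} found that $M\otimes M$ need not be simple. When it is, $M$
is called \emph{real}, and he conjectured that $M\otimes N$ then has a simple
head and a simple socle. Kang, Kashiwara, Kim and Oh
\cite[Theorems 3.2 and 3.12]{KKKO15} proved this in a precise form: if
$\rr_{M,M}$ is a scalar, which is equivalent to $M$ being real, then
$\Img\rr_{M,N}$ and $\Img\rr_{N,M}$ are simple and
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{$\Img\rr_{M,N}$ is the head of $M\otimes N$ and the socle of
$N\otimes M$,}\\
\text{$\Img\rr_{N,M}$ is the head of $N\otimes M$ and the socle of
$M\otimes N$.}
\end{gathered}
\end{equation}

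Their theorem was refined in \cite{KKKO18}, and carried over to non-symmetric
quiver Hecke algebras with affinizations in \cite{KP} and to $p$-adic general
linear groups in \cite{LM}. In these works one factor is real. Without
reality, Droschl \cite{Dr} showed in type $A$ that the image of the
intertwining operator is semisimple; see \cite{FH,JL} for Jantzen filtrations
over quantum loop algebras. Semisimplicity makes the image a quotient of the
head, but it does not exclude other simple quotients.

The purpose of this paper is to find the range of validity of \eqref{star}.
We call a simple module $M$ \emph{semi-real} if $\rr_{M,M}$ is invertible.

\begin{thmA}
Let $M$ be a simple module over a symmetric quiver Hecke algebra of any
Kac--Moody type, over a field of characteristic zero.
\begin{enumerate}
\item[(i)] Property \eqref{star} holds for every simple module $N$ if and only
if $M$ is semi-real.
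\item[(ii)] The head of $N\circ M$ is simple for every simple module $N$ if
and only if $M$ is real.
\end{enumerate}
\end{thmA}

If $M$ is semi-real, then $\rr_{M,M}$ can be rescaled to an involution, unique
up to sign, through which $\sym_n$ acts on $M^{\otimes n}$. Let $\ext^nM$ be
the image of the antisymmetrizer. We say that $M$ has \emph{rank} $m$ if, for
one of the two signs, $\ext^mM\ne0$ and $\ext^{m+1}M=0$. The real modules are
those of rank one.

\begin{thmB}
Let $M$ be a semi-real module of finite rank $m$ over an arbitrary quantum
affine algebra. Then \eqref{star} holds for every simple module $N$. The head
of $M\otimes N$ has length at most $m$, with equality for some $N$.
\end{thmB}

In both settings it follows that, for such $M$, the product with a simple
module $N$ is semisimple if and only if $\rr_{M,N}$ is invertible. Leclerc's
imaginary modules give non-real examples (Remark~\ref{rem:ex}). Theorem~B is
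less complete than Theorem~A: over quantum affine algebras we prove neither
that every semi-real module has finite rank nor that semi-reality is
necessary.

The proof goes as follows. The powers of $M$ are governed by a reductive group
$G$. The morphisms $M^{\otimes n}\otimes N\to N\otimes M^{\otimes n}$ give an
algebra with an action of $G\times G$, in which $\rr_{M,N}$ is central and
singles out an orbit in a reductive monoid. We show that the unipotent radical
of a stabilizer acts trivially on the fibre of this algebra. This forces every
morphism $M\otimes N\to N\otimes M$ to factor through $\rr_{M,N}$. The lemma
on submodules of triple products from \cite{KKKO15} is used throughout, and
the coherent Satake category \cite{CW} served as a model.

\section{Quiver Hecke algebras}

\subsection{Convolutions and $R$-matrices}\label{ss:R}
Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix, and let
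$R(\beta)$ be the quiver Hecke algebras with
$Q_{ij}(u,v)=\pm(u-v)^{-a_{ij}}$ for $i\ne j$. We use the notation of
\cite[\S1]{KKKO15}. We may assume that $I$ is finite. Since simple modules are
absolutely simple \cite{KL}, we may also take $\cor=\C$ as the base field.

We work with graded modules, and $q$ is the grading shift. The symbol $\Hom$
denotes the sum of the spaces of homogeneous morphisms of all degrees. Kernels
and images are taken only of homogeneous morphisms, and shifts are omitted
when they play no role. Simple modules are self-dual up to a shift, and
\begin{equation}\label{eq:dual}
(X\circ Y)^*\simeq q^{(\beta,\gamma)}\,Y^*\circ X^*
\end{equation}
for an $R(\beta)$-module $X$ and an $R(\gamma)$-module $Y$.

We recall some facts from \cite{KKK,KKKO15,KKKO18}. Let $X_z$ be the
affinization of $X$, with $\deg z=2$. The $R$-matrices $R_{X_z,Y}$ and
$R_{Y,X_z}$ are functorial in $X$ and $Y$. They are also \emph{multiplicative}:
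the $R$-matrix of a product is the composite of those of its factors. The
$R$-matrix of $X_{z_1}$ and $Y_{z_2}$ depends only on $z_1-z_2$. For simple $M$
and $N$, the $\cor[z]$-linear morphisms satisfy
\begin{equation}\label{eq:rankone}
\End(M_z\circ N)=\cor[z],\qquad
\Hom(M_z\circ N,N\circ M_z)=\cor[z]\,R^{\rm ren}_{M_z,N},
\end{equation}
and similarly in the other order. The value of $R^{\rm ren}_{M_z,N}$ at $z=0$
is $\rr_{M,N}\neq0$, and its degree is denoted by $\La(M,N)$. The composite
$R^{\rm ren}_{M,M_z}R^{\rm ren}_{M_z,M}$ is a non-zero multiple of
$z^{\La(M,M)}$. Hence $\La(M,M)\ge0$, the square of $\rr_{M,M}$ is a scalar,
and $M$ is semi-real exactly when $\La(M,M)=0$. Finally,
\begin{equation}\label{eq:realhom}
\Hom(C\circ M,M\circ C)=\cor\,\rr_{C,M}
\quad\text{if $C$ is real simple and $M$ is simple.}
\end{equation}

\begin{lemma}[{\cite[Lemmas 3.1 and 3.10, Corollary 3.11]{KKKO15}}]
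\label{lem:sub}
The following statements and their mirror images hold for quiver Hecke
modules, and in any rigid abelian monoidal category.
\begin{enumerate}
\item[(i)] If $X\subset M_1\otimes M_2$ and $Y\subset M_2\otimes M_3$ satisfy
$X\otimes M_3\subset M_1\otimes Y$, then there is $Z\subset M_2$ with
$X\subset M_1\otimes Z$ and $Z\otimes M_3\subset Y$.
\item[(ii)] If $N$ is simple and $f\colon X\otimes N\to Y$ and
$f'\colon X'\to N\otimes Y'$ are non-zero, then
$(f\otimes Y')(X\otimes f')\ne0$.
\end{enumerate}
\end{lemma}

\subsection{Localization}\label{ss:loc}
Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced expression in the Weyl group.
Kashiwara, Kim, Oh and Park \cite{KKOP21,KKOP23} constructed a rigid abelian
monoidal category $\widetilde\cC_w$ and an exact monoidal functor $\cQ$ from
finite-dimensional graded modules to $\widetilde\cC_w$, by inverting the real
simple modules $C=\mathsf M(w\lambda,\lambda)$ with $\lambda$ dominant. These
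modules are closed under convolution. We use the following properties.
\begin{itemize}
\item Each $C$ carries a functorial and multiplicative morphism
$R_C(X)\colon C\circ X\to X\circ C$. The morphism $R_C(C)$ is a non-zero
scalar, and $\cQ(R_C(X))$ is invertible.
\item Every object has the form $\cQ(X)\otimes\cQ(C)^{-1}$. Every morphism
$\cQ(X)\to\cQ(Y)$ is obtained from some $g\colon C\circ X\to Y\circ C$ by
cancelling $C$.
\item If $L$ is simple, then $\cQ(L)$ is simple when $L$ lies in the Demazure
crystal $B_w(\infty)$, and is zero otherwise.
\end{itemize}
Any finite set of simple modules lies in some $B_w(\infty)$.

\begin{lemma}\label{lem:graph}
The graph of a morphism $\cQ(X)\to\cQ(Y)$ is $\cQ(Z)$ for a submodule
$Z\subset X\oplus Y$. Every subobject of $\cQ(X)$ comes from a submodule
of $X$.
\end{lemma}

\begin{proof}
Represent the morphism by $g$, and set
\[
\alpha=(R_C(X),g)\colon C\circ X\to(X\oplus Y)\circ C,\qquad
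\alpha'=(g,-R_C(Y))\colon C\circ(X\oplus Y)\to Y\circ C .
\]
Since $R_C(C)$ is a non-zero scalar, functoriality of $R_C$ with respect to
$g$ says that $C\circ\Img\alpha\subset\Ker\alpha'\circ C$.
Lemma~\ref{lem:sub} gives $Z$ with $\Img\alpha\subset Z\circ C$ and
$C\circ Z\subset\Ker\alpha'$. After applying $\cQ$ and cancelling $C$, both
$\Img\alpha$ and $\Ker\alpha'$ become the graph. This proves the first
assertion. A simple subobject of $\cQ(X)$ is the image of a morphism
$\cQ(L)\to\cQ(X)$, so the second follows by induction on the length.
\end{proof}

For $a\in\Z_{\ge0}^\ell$, let $e_a$ be the idempotent of the divided power
word $i_1^{(a_1)}\cdots i_\ell^{(a_\ell)}$, and set
\[
\ch X=\sum_a\dim(e_aX)\,t^a\in\Z[t_1,\ldots,t_\ell].
\]
By the shuffle lemma, $\ch$ is multiplicative. For simple $L$, we have
$\ch L\ne0$ if and only if $L\in B_w(\infty)$. In that case the
lexicographically leading term of $\ch L$ is $t^{a(L)}$, with coefficient one,
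where $a(L)$ is the string parameter of $L$. This parameter determines $L$
(see \cite{Ka93,KL,VV}).

\section{Quantum affine algebras}

Let $\uq$ be a quantum affine algebra of any type over the algebraic closure
$\cor$ of $\C(q)$, as in \cite[\S2]{KKKO15}. Its finite-dimensional integrable
modules form a rigid category, whose Grothendieck ring is an integral domain
by the theory of $q$-characters \cite{FR,He}. The universal $R$-matrix
$X_z\otimes Y\to Y\otimes X_z$ is functorial and multiplicative. For simple
$M$ and $N$, dividing it by a suitable scalar series and setting $z=1$ gives
$\rr_{M,N}\ne0$. By unitarity of the normalized $R$-matrix, the square of
$\rr_{M,M}$ is a scalar.

\begin{lemma}\label{lem:qdual}
For simple $M$ and $N$, the head of $M\otimes N$ is isomorphic to the socle of
$N\otimes M$.
\end{lemma}

\begin{proof}
The left dual of a fundamental module $V(\varpi_i)_a$ is
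$V(\varpi_{i^*})_{ca}$, where $c$ is a constant and $i\mapsto i^*$ is a
diagram automorphism fixing $0$ \cite{AK}. Compose duality with this
automorphism and a spectral shift. We obtain a contravariant equivalence that
reverses tensor products and fixes the fundamental modules. Every simple
module is the head of a product of fundamental modules and the socle of the
reversed product \cite[\S9]{Ka02}. Hence the equivalence fixes all simple
modules.
\end{proof}

\section{Heads and socles of tensor products}

\subsection{The common setting}
Let $M$ be semi-real and let $N$ be simple. We treat two cases together.
\begin{itemize}
\item[(Q)] $\cC$ is the category of finite-dimensional integrable
$\uq$-modules.
\item[(H)] $\cC=\widetilde\cC_w$, where $\cQ$ kills no composition factor of
$M\circ N$. We write $M$, $N$ and $\rr_{M,N}$ also for their images in $\cC$.
\end{itemize}
Set $r=\rr_{M,N}$, and rescale $\rr_{M,M}$ to an involution $\sigma$. Let
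$\cS_n$ be the full subcategory of subquotients of finite direct sums of
$M^{\otimes n}$, and let $\cS=\bigoplus_{n\ge0}\cS_n$ be the formal direct
sum. In case (H), all morphisms in $\cS_n$ have degree zero by
Corollary~\ref{cor:pure}, whose proof is independent of this section.

Let $X\in\cS_n$, and let $Y$ be a subquotient of a direct sum of products, in
any order, of fixed simple modules $Y_1,\ldots,Y_k$. Divide the $R$-matrix of
$(X_z,Y)$ by $(c_1\cdots c_k)^n$, where $c_j$ is the scalar function that
renormalizes the $R$-matrix of $(M_z,Y_j)$. By multiplicativity the result can
be specialized, and the specialization is functorial in $X$ and $Y$. In case
(H) we do this with modules and then apply $\cQ$; functoriality in $\cC$
follows from Lemma~\ref{lem:graph}.

In this way we obtain a symmetric braiding $\sigma_{X,Y}$ on $\cS$ with
$\sigma_{M,M}=\sigma$. We also obtain functorial and multiplicative morphisms
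$\rho_X\colon X\otimes N\to N\otimes X$ with $\rho_M=r$. For
$f\colon X\otimes N\to N\otimes Y$ and $f'\colon X'\otimes N\to N\otimes Y'$,
set
\[
f*f'=(f\otimes Y')(X\otimes f')\colon
X\otimes X'\otimes N\to N\otimes Y\otimes Y'.
\]
If $X,Y\in\cS_n$, then functoriality with respect to $f$ gives
\begin{equation}\label{eq:central}
(N\otimes\sigma_{M,Y})(r*f)=(f*r)(\sigma_{M,X}\otimes N).
\end{equation}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item[(i)] The Grothendieck ring $K(\cS)$ is an integral domain.
\item[(ii)] The simple quotients of $M\otimes N$ are, up to isomorphism, the
simple subobjects of $N\otimes M$.
\item[(iii)] There is a constant $c_N$, independent of $n$, that bounds all
row sums and column sums of the matrix
$\bigl(\dim\Hom(S\otimes N,N\otimes S')\bigr)$ indexed by the simple objects
$S,S'$ of $\cS_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (Q), (i) and (ii) are in Section~2. In case (H), (i) holds because the
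characters of the simple objects are linearly independent, and (ii) follows
from \eqref{eq:dual} and Lemma~\ref{lem:graph}.

For (iii), let $d$ be the dimension in case (Q). In case (H), let $d$ be the
extension to $\cC$ of $\ch|_{t_1=\cdots=t_\ell=1}$. It is additive,
multiplicative, and positive on non-zero objects. For suitable duals $N'$ and
$N''$ of $N$, we have
\[
\Hom(S\otimes N,N\otimes S')\simeq\Hom(S,N\otimes S'\otimes N')
\simeq\Hom(N''\otimes S\otimes N,S').
\]
If this space is non-zero, then $d(S')\le d(N'')d(S)d(N)$. On the other hand,
\[
\sum_S d(S)\dim\Hom(S,N\otimes S'\otimes N')\le d(N)d(S')d(N').
\]
Thus the sum over $S$ is at most $d(N)^2d(N')d(N'')$. The sum over $S'$ is
bounded in the same way, using quotients of $N''\otimes S\otimes N$.
\end{proof}

\begin{theorem}\label{th:main}
Assume that $M$ has finite rank $m$ in $\cC$. Then $\Img r$ is the head of
$M\otimes N$ and the socle of $N\otimes M$, and its length is at most $m$.
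\end{theorem}

The proof occupies the next three subsections. It applies equally with the
tensor product reversed, and then gives the statement for $\rr_{N,M}$.

\subsection{The group attached to $M$}

\begin{prop}\label{prop:G}
There is a connected reductive subgroup $G\subset GL(V)$, with $\dim V=m$,
that contains the scalars, acts irreducibly on $V$, and has the following
property. The symmetric monoidal category $\cS$ is equivalent to the category
of finite sums of summands of the $G$-modules $V^{\otimes n}$, with $M$
corresponding to $V$.
\end{prop}

\begin{proof}
Schur functors with more than $m$ rows kill $M$. Hence every non-zero
$X\in\cS_n$ has a last non-zero exterior power $\det X=\ext^kX$. The braiding
on $\det X\otimes\det X$ is the identity, since $\ext^2\ext^k$ involves only
Schur functors with more than $k$ rows. The usual filtration of exterior
powers shows that $\det$ is multiplicative in exact sequences. Moreover
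$\det(M^{\otimes n})$ is a power of $D=\det M$.

Let $Y\subset D\otimes X$. Functoriality of the braiding gives
$Y\otimes D\subset D\otimes\sigma_{X,D}^{-1}(Y)$. By Lemma~\ref{lem:sub}, we
have $Y=D\otimes X'$ for some $X'\subset X$. Applying this to graphs, we see
that $D\otimes-$ is fully faithful. Therefore $\cS$ is a full subcategory,
closed under subquotients, of the abelian symmetric monoidal category
$\cS[D^{-1}]$.

In $\cS[D^{-1}]$ every $\det X$ is invertible. So the functor from polynomial
$GL_k$-modules that sends $\cor^k$ to $X$ extends to all finite-dimensional
$GL_k$-modules, and $X$ has a dual. A finitely generated rigid abelian
symmetric tensor category over $\cor$ in which every object has a vanishing
exterior power is the representation category of an algebraic group $G$
\cite[7.1 and 6.20]{De90}.

The module $V$ is faithful and irreducible, so $G$ is reductive. The grading
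of $\cS$ gives the scalars. By Lemma~\ref{lem:basic}\,(i), the representation
ring of $G$ is a domain. The class $x$ of the regular representation of
$\pi_0(G)$ satisfies $x^2=|\pi_0(G)|\,x$. Hence that representation is
trivial, and $G$ is connected.
\end{proof}

We denote an object of $\cS$ and the corresponding $G$-module by the same
letter.

\subsection{The algebra of coefficients}
Set $\Gamma=G\times G$. Define the $\Gamma$-module $\cA=\bigoplus_n\cA_n$ by
\[
\cA_n=\bigoplus_{S,S'}\Hom(S\otimes N,N\otimes S')\otimes(S'^*\boxtimes S),
\]
where $S$ and $S'$ run over the simple objects of $\cS_n$. For $X,Y\in\cS_n$,
a morphism $f\colon X\otimes N\to N\otimes Y$ is the same as a $\Gamma$-map
$Y^*\boxtimes X\to\cA$. We call the values of this map the
\emph{coefficients} of $f$. The operation $*$ makes $\cA$ an associative
algebra on which $\Gamma$ acts by automorphisms. By
Lemma~\ref{lem:sub}\,(ii),
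\begin{equation}\label{eq:domain}
\text{the product of two non-zero $\Gamma$-submodules of $\cA$ is non-zero.}
\end{equation}

By \eqref{eq:central}, the coefficients of $r$ generate a central subalgebra
$Z$. Let $\overline G$ be the closure of $G$ in $\End V$, with the action
$(g,h)y=gyh^{-1}$. Since $\rho$ is functorial, $Z$ is a quotient of
$\cor[\overline G]=\bigoplus_SS^*\boxtimes S$. The minimal primes of $Z$ are
$\Gamma$-stable because $\Gamma$ is connected, so $Z$ is a domain by
\eqref{eq:domain}. A finite-dimensional $\Gamma$-submodule of the $Z$-torsion
of $\cA$ has a non-zero $\Gamma$-stable annihilator. Hence $\cA$ is
torsion-free over $Z$, again by \eqref{eq:domain}.

The reductive monoid $\overline G$ has finitely many $\Gamma$-orbits, each
containing an idempotent that is the limit of a one-parameter subgroup
\cite{Re}. Thus $Z=\cor[\overline O]$, where $O=GeG$ and $e\ne0$ is such an
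idempotent. Set
\[
V_0=\Img e,\qquad V_+=\Ker e,\qquad p=\dim V_0 .
\]
The stabilizers $P$ of $V_0$ and $P'$ of $V_+$ are opposite parabolic
subgroups. Let $U$ and $U'$ be their unipotent radicals, and let
$G_0=P\cap P'$. As $V_0$ is an extreme weight space for a one-parameter
subgroup in the irreducible module $V$, we have
\begin{equation}\label{eq:top}
V^U=V_0,\qquad (V^*)^{U'}=V_+^\perp .
\end{equation}
The stabilizer of $e$ in $\Gamma$ is
\[
H=(U\times U')\rtimes H_0,\qquad H_0=\{(g,h)\in G_0\times G_0\mid ge=he\}.
\]
Let $B$ be the fibre of $\cA$ at $e$. It is an algebra with a rational action
of $H$. Each $f\colon X\otimes N\to N\otimes Y$ gives an element
\[
\varphi_f\in\bigl(B\otimes\Hom_\cor(X,Y)\bigr)^H,
\quad\text{with}\quad \varphi_r=e,\quad
\varphi_{f*f'}=\varphi_f\otimes\varphi_{f'}.
\]

\begin{lemma}\label{lem:fibre}\hfill
\begin{enumerate}
\item[(i)] The map $f\mapsto\varphi_f$ is injective. The product of two
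non-zero $H$-submodules of $B$ is non-zero.
\item[(ii)] Every product of at least $c_N$ elements of $\operatorname{Lie}U$
acts by zero on $B$, and likewise for $\operatorname{Lie}U'$.
\item[(iii)] Let $G_1$ be the kernel of $G_0\to GL(V_0)$. Then
$B^{G_1\times1}$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equivariant quasi-coherent sheaves on $O$ correspond to rational
$H$-modules. Since $\cA$ is torsion-free, it embeds in its sections over $O$.
Every non-zero equivariant subsheaf of $\cA|_O$ contains a non-zero
$\Gamma$-submodule of $\cA$. Now use \eqref{eq:domain}.

(ii) Set $\Delta(y)=\det(eye|_{V_0})$. The locus $\Delta\ne0$ in $\overline O$
is isomorphic to $U'\times G_0e\times U$ by multiplication. Indeed,
$\overline O=\Gamma\cdot\overline{G_0e}$ because $\Gamma/(P\times P')$ is
complete, so the elements of rank $p$ in $\overline O$ lie in $O$. On
$O=\Gamma\times^{P\times P'}G_0e$, the condition $\Delta\ne0$ defines the
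inverse image of the big cell.

Let $\widetilde B=\cA\otimes_Z\cor[G_0e]$. This is a $P\times P'$-module, and
the product decomposition gives an isomorphism of $G_0\times G_0$-modules
\[
\widetilde B\simeq\cA^{U'\times U}[\Delta^{-1}].
\]
The right side is an increasing union of twists of $\cA^{U'\times U}$ by
characters. Taking invariants under $U$ or $U'$ sends distinct irreducible
$G$-modules to distinct irreducible $G_0$-modules. Hence
Lemma~\ref{lem:basic}\,(iii) shows that, for every irreducible $G_0$-module
$E$,
\begin{equation}\label{eq:length}
\text{the $P'$-module $\Hom_{G_0\times1}(E,\widetilde B)$ has length at most
$c_N$.}
\end{equation}
Since $\operatorname{Lie}U'$ kills simple $P'$-modules and $B$ is a quotient
of $\widetilde B$, the assertion for $U'$ follows. That for $U$ is symmetric.

(iii) The module $\widetilde B$ is induced from the $H_0$-module $B$. Thus
$B^{G_1\times1}\simeq\widetilde B^{G_0\times1}$, and \eqref{eq:length}
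applies.
\end{proof}

\begin{prop}\label{prop:triv}
The group $U\times U'$ acts trivially on $B$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $U'$. Choose a central cocharacter of $G_0$
with positive weights on $\operatorname{Lie}U'$. It grades $\cor[U']$
non-negatively, and its diagonal image in $H_0$ grades $B$. Consider the
algebra homomorphism
\[
\delta\colon B\to B\otimes\cor[U'],\qquad\delta(b)(u)=ub.
\]
Let $\delta_j$ be its component of degree $j$ in $\cor[U']$. By
Lemma~\ref{lem:fibre}\,(ii), there is a largest $k$ with $\delta_k\ne0$.
Suppose that $k>0$.

If $b$ has weight $j$, then the $U'$-module generated by $b$ has weights at
most $j+k$. Hence $\delta_k(b)(u)\in B^{U'}$ for all $b\in B$ and $u\in U'$.
For $c\in B^{U'}$ we have
\[
\delta_k(b)\,c\,\delta_k(b)=\delta_{2k}(bcb)=0.
\]
So each $\delta_k(b)(u)$ generates an ideal of $B^{U'}$ with square zero.

Take a finite-dimensional $H$-submodule $F\subset B$ with $\delta_k(F)\ne0$.
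Let $J\subset F$ be the span of the $\delta_k(b)(u)$ for $b\in F$ and
$u\in U'$. Then $J$ is a non-zero $H$-submodule. It lies in a finite sum of
nilpotent ideals of $B^{U'}$, so some power of $J$ vanishes. This contradicts
Lemma~\ref{lem:fibre}\,(i).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Write $r=\iota\pi$, where $\pi\colon M\otimes N\twoheadrightarrow\Img r$ and
$\iota\colon\Img r\rightarrowtail N\otimes M$.

\smallskip\noindent
\emph{Step 1. Every $f\colon M\otimes N\to N\otimes M$ has the form
$f_u=\iota u\pi$ with $u\in\End(\Img r)$.}

By Proposition~\ref{prop:triv} and \eqref{eq:top}, we have
$\varphi_f=e\varphi_fe$. Set $A_k=\sum_{s\in\sym_k}\sgn(s)s$. Since
$\dim V/V_+=p$, we get $(e^{\otimes p}\otimes\varphi_f)A_{p+1}=0$. Hence
\[
(r^{*p}*f)(A_{p+1}\otimes N)=0.
\]
By \eqref{eq:central}, the morphism $(r^{*p}*f)(s\otimes N)$ equals
$N\otimes s$ composed with the $*$-product that has $f$ in place
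$s^{-1}(p+1)$ and $r$ elsewhere. Separating the terms with $s(p+1)=p+1$, we
obtain
\begin{equation}\label{eq:alt}
a*f=\sum_{s(p+1)\ne p+1}(N\otimes s)(a_s*r),
\qquad a=(N\otimes A_p)\,r^{*p},
\end{equation}
for certain $a_s\colon M^{\otimes p}\otimes N\to N\otimes M^{\otimes p}$. Here
$a\ne0$, because $\varphi_a=A_pe^{\otimes p}\ne0$.

The right side of \eqref{eq:alt} vanishes on $M^{\otimes p}\otimes\Ker r$. By
Lemma~\ref{lem:sub}\,(ii), $f$ vanishes on $\Ker r$. Dually, we have
$(N\otimes A_{p+1})(f*r^{*p})=0$. Composing with the projection to
$(\operatorname{Coker}r)\otimes M^{\otimes p}$ shows in the same way that
$\Img f\subset\Img r$.

\smallskip\noindent
\emph{Step 2. The map $u\mapsto\varphi_{f_u}$ is an algebra isomorphism from
$\End(\Img r)$ to $(B\otimes\End V_0)^{H_0}$.}

It is injective and unital. In \eqref{eq:alt} for $f=f_u$, cancel the
epimorphism $M^{\otimes p}\otimes\pi$ and compose with
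$M^{\otimes p}\otimes u'\pi$. This gives
\[
a*f_{uu'}=\sum_s(N\otimes s)(a_s*f_{u'}).
\]
Applying $\varphi$ and comparing with \eqref{eq:alt}, we get
$\varphi_a\otimes\varphi_{f_{uu'}}
=\varphi_a\otimes\varphi_{f_u}\varphi_{f_{u'}}$.
As $\varphi_a$ is a non-zero matrix with entries in $\cor$, the map is
multiplicative.

Now let $\varphi\in(B\otimes\End V_0)^{H_0}$. It is $H$-invariant, so it
defines a $\Gamma$-map from $V^*\boxtimes V$ to the sections of $\cA$ over
$O$. Some non-zero $\Gamma$-stable ideal of $Z$ multiplies the image into
$\cA$. This ideal contains the coefficients of some $\rho=\rho_X\neq0$.
Multiplying by them on the left and on the right gives morphisms
\[
h\colon X\otimes M\otimes N\to N\otimes X\otimes M,\qquad
h'\colon M\otimes X\otimes N\to N\otimes M\otimes X
\]
with $\rho*h'=h*\rho$. Use adjunction to move the leftmost source factor $X$
to the target (denoted by $\flat$), and the rightmost target factor $X$ to the
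source (denoted by $\sharp$). The equality becomes
\[
(\rho^\flat\otimes M)\,h'^\sharp=h^\flat\,(M\otimes\rho^\sharp).
\]
Since $N$ is simple, $\rho^\flat$ is a monomorphism and $\rho^\sharp$ is an
epimorphism. Therefore $h^\flat=(\rho^\flat\otimes M)f$ for some
$f\colon M\otimes N\to N\otimes M$, that is, $h=\rho*f$. By torsion-freeness,
$\varphi_f=\varphi$.

\smallskip\noindent
\emph{Step 3. The algebra $\End(\Img r)$ is semisimple.}

The algebra $B_0=B^{G_1\times G_1}$ is finite-dimensional by
Lemma~\ref{lem:fibre}\,(iii). Step~2 gives
$\End(\Img r)\simeq(B_0\otimes\End V_0)^{G_0}$. The radical of $B_0$ is
$H$-stable and nilpotent, so it vanishes by Lemma~\ref{lem:fibre}\,(i). The
simple factors of $B_0$ are stable under the connected group $G_0$, so by the
same lemma there is only one.

Thus $B_0=\End W$, where $W$ is a representation of a connected reductive
central extension $\widetilde G_0$ of $G_0$. A proper non-zero submodule
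$W'\subset W$ would give the $H$-submodule $\Hom_\cor(W/W',W')$ of $B_0$, whose
square is zero. Hence $W$ is irreducible, and
\begin{equation}\label{eq:End}
\End(\Img r)\simeq\End_{\widetilde G_0}(W\otimes V_0)
\end{equation}
is semisimple.

\smallskip\noindent
\emph{Step 4. Conclusion.}

By Lemma~\ref{lem:basic}\,(ii) and Step~1, every simple quotient of
$M\otimes N$ factors through $\pi$. For the same reason, every simple
subobject of $N\otimes M$ is the image of some $u\in\End(\Img r)$. By Step~3
there is $u'$ with $uu'u=u$, so this subobject is a direct summand of
$\Img r$. Hence $\Img r$ is semisimple, and it is both the head and the socle.

By \eqref{eq:End}, its length equals that of $W\otimes V_0$. A tensor product
of an irreducible module with $V_0$ has at most $\dim V_0\le m$ irreducible
summands, since $\widetilde G_0$ is connected and reductive. \qed

\subsection{The case of quiver Hecke algebras}
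The following proposition is proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:rank}
Let $M$ be a semi-real module with $\cQ(M)\ne0$. Then $\cQ(M)$ has finite rank
in $\widetilde\cC_w$.
\end{prop}

\begin{proof}[Proof of Theorem A]
Let $M$ be semi-real and $N$ simple. Choose $w$ as in (H). By
Proposition~\ref{prop:rank} and Theorem~\ref{th:main}, property \eqref{star}
holds in $\widetilde\cC_w$. By Lemma~\ref{lem:graph}, the functor $\cQ$
identifies the submodule lattices of $M\circ N$ and $N\circ M$ with those of
their images. Hence \eqref{star} holds for modules. The ``if'' part of (ii) is
\cite[Theorem 3.2]{KKKO15}.

For the converses, let $M$ be any simple module, and choose $w$ with
$\cQ(\rr_{M,M})\ne0$. The evaluation morphism for a left dual of $\cQ(M)$ is
represented by a non-zero morphism $X\circ M\to C$, with $C$ as in
\S\,\ref{ss:loc}. Passing to a suitable simple subquotient $N$ of $X$, we get
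an epimorphism $v\colon N\circ M\to C$. We claim that
\begin{equation}\label{eq:deg}
\La(N,M)=\La(C,M)+\La(M,M).
\end{equation}
Functoriality of the $R$-matrix with respect to $v$ gives an equality of maps
$N\circ M_z\circ M\to M_z\circ C$,
\[
R^{\rm ren}_{C,M_z}\,(v\circ M_z)\,(N\circ R^{\rm ren}_{M_z,M})
=cz^k\,(M_z\circ v)\,(R^{\rm ren}_{N,M_z}\circ M),
\]
with $c\in\cor^\times$ and $k\in\Z$. The composite on the right is non-zero at
$z=0$ by Lemma~\ref{lem:sub}\,(ii). The same lemma in $\widetilde\cC_w$ shows
that $\cQ$ does not kill $(v\circ M)(N\circ\rr_{M,M})$. By
\eqref{eq:realhom}, $\rr_{C,M}$ is a non-zero multiple of $R_C(M)$, so
$\cQ(\rr_{C,M})$ is invertible. Thus the left side is also non-zero at $z=0$.
Hence $k=0$, and comparing degrees gives \eqref{eq:deg}.

For any non-zero homogeneous $v_1\colon N\circ M\to C$ and
$v_2\colon C\to M\circ N$, the composite $(M\circ v_1)(v_2\circ M)$ is
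non-zero. By \eqref{eq:realhom},
\begin{equation}\label{eq:deg2}
\deg v_1+\deg v_2=\La(C,M).
\end{equation}
Suppose that $\Img\rr_{N,M}$ is the head of $N\circ M$. Then $C$ is a direct
summand of it, and this summand gives $v_1,v_2$ with
$\deg v_1+\deg v_2=\La(N,M)$. By \eqref{eq:deg} and \eqref{eq:deg2}, we get
$\La(M,M)=0$. This proves (i).

Suppose instead that $N\circ M$ has a simple head, and grade $C$ so that
$\deg v=0$. By \eqref{eq:dual} and \eqref{eq:deg2}, the socle of $M\circ N$ is
$q^{\La(C,M)}C$. It is contained in $\Img\rr_{N,M}$, so by \eqref{eq:deg} the
module $q^{-\La(M,M)}C$ is a composition factor of $N\circ M$. The projective
cover of $C$ has no factor $q^jC$ with $j<0$, by \eqref{eq:VV} below. Hence
$M$ is semi-real, and (i) shows that $M\circ M$ is semisimple. If the head of
$M\circ M$ is also simple, then $M$ is real. This proves (ii).
\end{proof}

\subsection{The case of quantum affine algebras}

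\begin{proof}[Proof of Theorem B]
By Theorem~\ref{th:main}, it remains to show that the bound is attained. If
$S$ is an irreducible $G$-module whose highest weight is far from the walls,
then $V\otimes S$ has exactly $\dim V=m$ irreducible summands. After a twist
by a power of $\det V$, the module $S$ belongs to $\cS$. Take $N=S$.
\end{proof}

\begin{remark}\label{rem:ex}
Suppose that $M\otimes M$ has exactly two composition factors and that they
are not isomorphic. Then it has no non-zero nilpotent endomorphism, so $M$ is
semi-real and not real. This applies to Leclerc's examples in types $A_5$ and
$D_4$ \cite{Le}. They have finite rank by Proposition~\ref{prop:rank}, with
$w$ the longest element. So do their images under the duality functors of
\cite{KKK2}, which are exact and monoidal and preserve simplicity: such a
square has only one non-scalar involution up to sign.

For a module that is not semi-real, let $a_{ij}\le-3$ and let $M$ be the
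one-dimensional module with word $ij$. The one-dimensional module with word
$ijij$ occurs in the head and in the socle of $M\circ M$, in different
degrees. Now apply Lemma~\ref{lem:pure} below.
\end{remark}

\section{Proof of Proposition~\ref{prop:rank}}\label{sec:proof}

\subsection{Purity}
The next lemma is auxiliary. It follows the pattern of the Fundamental Example
of \cite{BL}, whose use for Jantzen filtrations goes back to Grojnowski and
Soergel; compare \cite{FH,Dr}.

\begin{lemma}\label{lem:pure}
If $M$ and $N$ are simple and $\rr_{M,N}$ is invertible, then a grading shift
of $M\circ N$ is a direct sum of self-dual simple modules.
\end{lemma}

\begin{proof}
Choose a quiver for $(a_{ij})$. Let $\cL_\beta$ be Lusztig's semisimple
$G_\beta$-equivariant complex on the representation space $X_\beta$. By
\cite{VV,Ro},
\begin{equation}\label{eq:VV}
R(\beta)\simeq\Ext^\bullet_{G_\beta}(\cL_\beta,\cL_\beta),\qquad
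\cL_\beta=\bigoplus_FV_F\otimes F .
\end{equation}
Here the $F$ are simple perverse sheaves and the $V_F$ are the self-dual
simple modules. The isomorphism is compatible with induction. Up to signs, it
sends $x_k$ to Chern classes and $\tau_k$ to fundamental classes. We view
sheaves as holonomic $D$-modules.

Let $\beta$ and $\gamma$ be the weights of $M$ and $N$, and set
$\cL=\cL_{\beta+\gamma}$ and $\cL^0=\cL_\beta\boxtimes\cL_\gamma$. The group
$T=\C^\times$ of scalars in $G_\beta$ decomposes $X_{\beta+\gamma}$ as
$X^0\oplus X^+\oplus X^-$, with weights $0$, $1$ and $-1$. Let $\Phi^\pm$ be
the $!$-restriction to $X^0\oplus X^\pm$ followed by the $*$-direct image to
$X^0$, taken $G_\beta\times G_\gamma$-equivariantly. Up to shifts, these
functors are right adjoint to the two inductions. The complexes $\Phi^\pm\cL$
are sums of shifts of summands of $\cL^0$ \cite[\S9.2]{Lu}.

Let $F_0$ be the simple summand of $\cL^0$ corresponding to $M\boxtimes N$.
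For the projection $a\colon[X^0/T]\to X^0$, set
\[
h(A)=\bigoplus_j\Hom\bigl(F_0,{}^pH^j(a_*A)\bigr).
\]
This is a graded module over $H^\bullet_T({\rm pt})=\C[z]$. Passing to
$T$-equivariant classes adds $\pm z$ to the Chern classes belonging to
$\beta$, and does not change fundamental classes. Thus
$h(\cL^0)\simeq M_z\boxtimes N$ for a suitable sign of $z$. The natural map
\[
\Ext^\bullet(\cL^0,A)\otimes_{R(\beta)\otimes R(\gamma)}h(\cL^0)\to h(A)
\]
is bijective for $A=\cL^0$, and hence for $A=\Phi^\pm\cL$. By adjunction, the
modules $h(\Phi^\pm\cL)$ are $M_z\circ N$ and $N\circ M_z$, in some order and
up to shifts.

Let $F\mapsto\widehat F$ be the Fourier transform along $X^-$. It preserves
simple holonomic modules. The group $T$ acts by scalars on
$E=X^+\oplus(X^-)^*$. Let $i\colon X^0\to X^0\times E$ be the zero section.
The Fourier transform exchanges direct image along the fibres with
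$!$-restriction to the zero section. By the contraction principle \cite{DG},
$i^*$ is the direct image to $X^0$. Hence, up to fixed shifts,
\[
\Phi^-F\simeq i^!\widehat F,\qquad\Phi^+F\simeq i^*\widehat F .
\]
The morphism $i^!\to i^*$ therefore gives a homomorphism
\[
\theta=\bigoplus_F{\rm id}_{V_F}\otimes\theta_F\colon
h(\Phi^-\cL)\to h(\Phi^+\cL).
\]

Apply $a_*$ to the cone of $i^!\widehat F\to i^*\widehat F$. The result is the
direct image of a simple or zero holonomic module on $X^0\times\mathbb P(E)$,
shifted by $[1]$, and $z$ acts by the hyperplane class up to sign. This
complex is bounded. So $\theta_F$ is injective, and its cokernel is the value
of $h$ on the cone. We now use the relative hard Lefschetz theorem for
projective direct images of semisimple holonomic modules \cite{Mo}. It shows
that the cokernel is a sum of cyclic $\C[z]$-modules, each with degrees
symmetric about $-1$.

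Since $\rr_{M,N}$ is invertible, \eqref{eq:rankone} shows that $\theta$ is
$z^s$ times an isomorphism. If $s>0$, the symmetry just obtained forces every
$h(i^*\widehat F)$ to be generated in degree $-s$. If $s=0$ the same holds,
because $i^*\widehat F$ lies in perverse degrees $\le0$ and $i^!\widehat F$
lies in degrees $\ge0$. Thus
\[
h(\Phi^+\cL)/z=\bigoplus_FV_F\otimes H_F,
\]
with all the spaces $H_F$ in a single degree. Extensions of positive degree
between the $F$ then act by zero, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:pure}
If $M$ is semi-real, then a grading shift of $M^{\circ n}$ is a direct sum of
self-dual simple modules.
\end{corollary}

\begin{proof}
We use induction on $n$. For each simple summand $S$ of $M^{\circ n}$, the
$R$-matrix $\sigma_{M,S}$ is an isomorphism of degree zero.
Lemma~\ref{lem:pure} applies to $M\circ S$, and \eqref{eq:dual} shows that the
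shift does not depend on $S$.
\end{proof}

\subsection{A sign}
Let $L\in B_w(\infty)$ be simple, and set $a=a(L)$. The space
$e_{2a}(L\circ L)$ is one-dimensional. Choose homogeneous generators of the
free $\cor[z]$-modules $e_{2a}(L_z\circ L)$ and $e_{2a}(L\circ L_z)$ that
agree at $z=0$. In these generators, $R_{L_z,L}$ is a scalar $\varepsilon(L)$
times a power of $z$.

\begin{lemma}\label{lem:eps}
We have $\varepsilon(L)=\prod_{k<l}c(i_k,i_l)^{a_ka_l}$, where $c(i,i)=-1$ and
$c(i,j)=Q_{ij}(0,1)$ for $i\ne j$.
\end{lemma}

\begin{proof}
Set $i=i_1$ and $A=L(i)^{\circ a_1}$. Then $L$ is the head of $A\circ L'$,
where $L'$ is simple with string parameter $(a_2,\ldots,a_\ell)$ and no word
of $L'$ begins with $i$. Let $\sum_jn_j\alpha_j$ be the weight of $L'$.

By the Mackey filtration, crossing the two groups of strands with the
generators $\tau_k$ defines a morphism $\xi\colon A\circ L'\to L'\circ A$,
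also in the presence of spectral parameters. The composite
\[
A\circ A\circ L'\circ L'\xrightarrow{\ \xi\ }A\circ L'\circ A\circ L'
\to L\circ L
\]
is bijective on the images of $e_{2a}$. By \eqref{eq:rankone} and a comparison
of degrees, there is $b\ne0$ with
\[
R_{A_z,L'}=b\,z^{a_1n_i}\xi,\qquad R_{A,L'_z}=b\,(-z)^{a_1n_i}\xi .
\]
The composite $R_{L'_z,A}R_{A,L'_z}$ lies in $\cor[z]$. By the quadratic
relation for the intertwiners and the nilpotency of the $x_k$, it equals
$\prod_{j\ne i}Q_{ij}(0,z)^{a_1n_j}$.

Now factor $R_{A_z\circ L'_z,\,A\circ L'}$ into its four $R$-matrices. Since
$R_{A_z,A}$ is the identity at $z=0$, we obtain
\[
\varepsilon(L)=(-1)^{a_1n_i}\prod_{j\ne i}Q_{ij}(0,1)^{a_1n_j}\cdot
\varepsilon(L').
\]
The formula follows by induction.
\end{proof}

Let $M$ be as in Proposition~\ref{prop:rank}. Choose the sign of $\sigma$ so
that it fixes the line $e_{2a(M)}(M\circ M)$ pointwise.

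\begin{lemma}\label{lem:sign}
For every simple summand $L\in B_w(\infty)$ of $M^{\circ n}$, the braiding
$\sigma_{L,L}$ acts by $+1$ on $e_{2a(L)}(L\circ L)$.
\end{lemma}

\begin{proof}
Fix a total order on $I$. For a word $\nu$, set
$s(\nu)=\sum_{k<l,\ \nu_k<\nu_l}a_{\nu_k\nu_l}$. Give a vector of degree $j$
and word $\nu$ the parity $j+s(\nu)\bmod2$. The generators of the quiver Hecke
algebra preserve parity \cite[\S1.3]{KP}. Hence a simple module has a single
parity, and so does $M^{\circ n}$.

Let $\nu=i_1^{a_1}\cdots i_\ell^{a_\ell}$ with $a=a(L)$. For the self-dual
grading of $L$, the space $e(\nu)L$ has graded dimension $\prod_k[a_k]!$. So
the parity of $L$ is $s(\nu)+\sum_k\binom{a_k}2$. By
Corollary~\ref{cor:pure}, it is the same for all $L$.

We have $c(j,i)=(-1)^{a_{ij}}c(i,j)$ for $i\neq j$. Also the integer
\[
\sum_k\binom{a_k}2+\sum_{k<l,\ i_k=i_l}a_ka_l
\]
depends only on the weight of $L$. Lemma~\ref{lem:eps} now shows that
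$\varepsilon(L)$ is the same for all $L$. So is the eigenvalue in question,
which is a fixed multiple of $\varepsilon(L)$.

For the summand with $a(L)=na(M)$ the eigenvalue is $1$, because $\sym_{2n}$
acts trivially on the line $e_{2na(M)}M^{\circ2n}$ by our choice of sign.
\end{proof}

\subsection{Exterior powers}
We may assume that $M$ has non-zero weight. Then $\ch$ embeds $K=K(\cS)$ in
$\Z[t_1,\ldots,t_\ell]$. The ring $K$ is a $\lambda$-ring, with second Adams
operation
\[
\psi[X]=[\operatorname{Sym}^2X]-[\ext^2X].
\]
By Lemma~\ref{lem:sign}, the leading term of $\psi[L]$ is $+t^{2a(L)}$ for
every simple $L$. Since the $a(L)$ are distinct, the ring homomorphism $\psi$
preserves leading coefficients. It extends to the fraction field of $K$ with
the same property.

Set $E(u)=\sum_k[\ext^kM]u^k\in K[[u]]$. We must show that $E$ is a
polynomial.

The length of $M^{\otimes n}$ in $\cS$ is at most $d(M)^n$, whereas the
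dimensions of the irreducible representations of $\sym_n$ have sum at least
$\sqrt{n!}$. As in \cite{De02}, some Schur functor therefore kills $M$, and so
do all those whose diagram contains its diagram. By the Jacobi--Trudi formula,
the Hankel determinants of $E$ of large size vanish. By Kronecker's criterion,
$E=E_1/E_2$ with coprime polynomials over the fraction field of $K$, both with
constant term $1$. Write $E_2=1-b_1u+b_2u^2-\cdots$, and suppose that
$E_2\ne1$.

In any $\lambda$-ring we have $(\psi E)(-u^2)=E(u)E(-u)$. The polynomials
$\psi E_1$ and $\psi E_2$ are again coprime, so a comparison of degrees gives
$(\psi E_2)(-u^2)=E_2(u)E_2(-u)$. In particular,
\begin{equation}\label{eq:contra}
\psi(b_1)=-(b_1^2-2b_2).
\end{equation}

Now specialize $t$ to a generic point of $\mathbb R_{>0}^\ell$. The minors of
the Toeplitz matrix of $E$ are classes of skew Schur functors of $M$, so they
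become non-negative. By Edrei's theorem \cite{Ed}, a real series with this
property and constant term $1$ has the form
\[
e^{\gamma u}\prod_i(1+x_iu)\Big/\prod_j(1-y_ju),\qquad \gamma,x_i,y_j\ge0 .
\]
Hence $b_1=\sum_jy_j$ and $b_1^2-2b_2=\sum_jy_j^2$ are positive at all generic
positive points. Taking $t_1\gg\cdots\gg t_\ell\gg1$, we see that both have
positive leading coefficients. This contradicts \eqref{eq:contra}. Thus
$E_2=1$, and Proposition~\ref{prop:rank} is proved. \qed

\end{document}
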